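# Semi-classical states, quantum gravity and the continuum limit: Einstein's equations and quantum fields on curved spacetimes from loop quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the unitary dynamics of reduced phase space loop quantum gravity on cubic graphs when the edge length $\mu$ and the Planck length $\ell_P$ tend to zero together. We first treat Thiemann's graph-preserving Hamiltonian, including its Lorentzian part and a scalar field. We prove that gauge-invariant semi-classical states follow any prescribed analytic solution of Einstein's equations on the three-torus for a time independent of the graph. Their fluctuations converge to the quantum field theory of linearised gravity and matter on that spacetime. This requires $\ell_P$ to be exponentially small in $1/\mu$, and we show that the requirement is sharp: near Minkowski space, every semi-classical state loses its peakedness in a time of order $\mu\log(\mu/\ell_P)$. We then construct a graph-preserving Hamiltonian in harmonic gauge for which the same limit holds for smooth solutions, on any compact interval of existence, once $\ell_P$ is smaller than a power of $\mu$.

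## I. Introduction

Stottmeister and Thiemann [1] developed a Weyl quantisation of the truncated phase spaces of loop quantum gravity in order to extract quantum field theory on curved spacetimes from that theory. The last article of their series names three things that are missing. The continuum phase space has to be recovered together with its dynamics. The regular representations of quantum fields have to emerge from loop representations, although Haag's theorem forbids unitary identifications between different backgrounds. And cosmological perturbation theory should be derived rigorously from a model in which matter acts back on geometry.

Much is known at a fixed time. Coherent states reproduce the classical expectation values of holonomies and fluxes [4] and of the graph-preserving Hamiltonian [5]. They also lead to effective matter Hamiltonians [7]. Knowledge of the dynamics is less complete. That the quantum evolution follows the classical lattice flow is known as the effective dynamics conjecture [8]. Han and Liu [9] obtained this flow as the stationary phase condition of a path integral, and showed that its equations are consistent with the continuum equations. Perturbations have been studied on this basis [10, 11], and in symmetry-reduced models [12]. Recent work concerns coherent state matrix elements and the evolution in one-vertex models [13]. We know of no earlier estimate for the unitary evolution under refinement of the graph.

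The objective of this article is to prove such estimates and to draw three consequences from them.

1. Thiemann's Hamiltonian yields Einstein's equations and the linearised quantum fields on their solutions, if $\ell_P\le e^{-C/\mu}$ (theorem II.11).
2. An exponential condition is necessary for the fluctuations to remain semi-classical (theorem II.13).
3. A different regularisation on spin networks needs only $\ell_P\le\mu^C$, and needs neither analyticity nor a short time (theorem II.15).

The article is organised as follows. Subsections II A and II B introduce the models and a local calculus that accommodates the volume operator. Subsection II C contains the propagation theorem, which establishes effective dynamics for slowly varying solutions with explicit dependence on the graph. Its conclusion is of the kind introduced by Hepp [14]. The use of a quadratic distance from the classical trajectory goes back to Golse, Mouhot and Paul [15]. We work with the resolvent of a gauge-invariant distance, which allows us to impose the Gauss constraint exactly. Subsection II D constructs the states, and subsections II E, II F and II G prove the three results. Section III discusses their scope.

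## II. Loop quantum gravity and its semi-classical continuum limit

We take $\Sigma=(\mathbb R/\mathbb Z)^3$, put $\ell_P^2=8\pi G\hbar$, and fix the Barbero-Immirzi parameter $\beta>0$. We identify $\mathfrak{su}(2)$ with $(\mathbb R^3,\times)$ by the usual basis $\tau_j$. The fields are the connection $A$, the triad $E$ with $\det E>0$, and a scalar $\varphi$ with momentum $\varpi$. We normalise $\{A,E\}=\{\varphi,\varpi\}=\delta$, so that Planck's constant becomes $\beta\ell_P^2$.

Let $\mathsf V=\sqrt{\det E}$, $e_a=2\,\partial\mathsf V/\partial E^a$ and $k_a=A_a-\Gamma_a(E)$, where $\Gamma$ is the spin connection. With Gaussian dust as reference matter [5, 6], the physical Hamiltonian is

$$\mathsf H=\frac\beta2\int_\Sigma\Big[\epsilon^{abc}\big(F_{ab}-(1+\beta^{-2})k_a\times k_b\big)\cdot e_c+\frac{\beta^{-2}\varpi^2+|E^a\partial_a\varphi|^2}{\mathsf V}+2\mathsf V\,W(\varphi)\Big].\tag{2.1}$$

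On the Gauss constraint surface it generates the ADM evolution with unit lapse and zero shift. If the momentum constraint holds initially, the metric $-dt^2+q$ solves Einstein's equations with the scalar field and with dust at rest. The dust density may vanish.

The scalar will be quantised by point holonomies. We therefore take $W$ to be a trigonometric polynomial and consider solutions with $|\varphi|<\pi$. A larger circle would serve equally well.

### A. Truncated phase spaces and the Hamiltonian

**Definition II.1.** Let $\gamma$ be the cubic graph in $\Sigma$ with edge length $\mu=1/N$. For a vertex $v$ and a direction $d\in\{\pm1,\pm2,\pm3\}$, let $v+d$ be the neighbouring vertex. Holonomies and fluxes satisfy
$$g_{v+d,-d}=g_{v,d}^{-1},\qquad P_{v,d}=-\mathrm{Ad}_{g_{v,d}}P_{v+d,-d},\qquad\{g_{v,d},P^j_{v,d}\}=\tau_jg_{v,d}.$$
The *site* $v$ carries the edges $(v,a)$, $a=1,2,3$, and $m$ angles $\varphi_v$ with momenta $p_v$. Until subsection II G, $m=1$. The phase space is $T^*\mathbf G^{V(\gamma)}$ with $\mathbf G=SU(2)^3\times U(1)^m$. Gauge transformations are generated by $G_v=\sum_dP_{v,d}$.

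On $L^2(\mathbf G^{V(\gamma)})$, the momenta act as $-i\varepsilon$ times the corresponding vector fields, where
$$\varepsilon=\beta\ell_P^2/\mu^2 .$$
The physical Hilbert space $\mathcal H_\gamma$ is the gauge-invariant subspace.

All limits are taken as $N\to\infty$, with $\varepsilon=\varepsilon_N\to0$. Near $g=1$ we use the canonical coordinates $x_{v,a}=\log g_{v,a}$ and $y_{v,a}$, for which $P=y+\frac12x\times y+O(x^2)$. Continuum fields are sampled by $(x,y,\varphi,p)=(\mu A,E,\varphi,\mu\varpi)$.

**Definition II.2** (cf. [2, 3, 5, 9]). Put $\bar E_v^a=\frac12(P_{v,a}-P_{v,-a})$, $\mathsf V_v=|\det\bar E_v|^{1/2}$ and $\mathsf D_{v,d}f=\{g_{v,d},f\}g_{v,d}^{-1}$. Let $F_{v,dd'}$ be the $\mathfrak{su}(2)$-part of the holonomy around the plaquette spanned by $d,d'$ at $v$. Let $\epsilon(d_1,d_2,d_3)$ be the determinant of three directions. Define
$$e_{v,d}=4\mathsf D_{v,d}\mathsf V_v,\qquad \mathsf V_v^{-1}=12^3\det(\mathsf D_{v,a}\mathsf V_v^{1/3})_{a=1,2,3},$$
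$$c^E_v=\tfrac18\sum\epsilon(d_1,d_2,d_3)\,F_{v,d_1d_2}\cdot e_{v,d_3},\qquad \mathcal K=\tfrac12\Big\{\sum_vc^E_v,\sum_v\mathsf V_v\Big\},\qquad k_{v,d}=\mathsf D_{v,d}\mathcal K,$$
$$c^L_v=\tfrac18\sum\epsilon(d_1,d_2,d_3)\,(k_{v,d_1}\times k_{v,d_2})\cdot e_{v,d_3},$$
$$h_v=\frac\beta2\Big[c_v^E-(1+\beta^{-2})c_v^L+\mathsf V_v^{-1}\Big(\frac{p_v^2}{\beta^{2}}+\Big|\sum_a\bar E_v^a\sin(\varphi_{v+a}-\varphi_v)\Big|^2\Big)+2\mu^2\mathsf V_vW(\varphi_v)\Big].$$
The lattice Hamiltonian is $H=\mu^{-1}\sum_vh_v$.

*Thiemann's Hamiltonian* $\hat H$ is obtained as follows. Brackets are replaced by commutators divided by $i\varepsilon$, and powers of $\mathsf V_v$ are defined by the spectral theorem for $\hat Q_v=\det\hat{\bar E}_v$. We use any fixed gauge-invariant ordering and take the symmetric part. The result is defined on finite linear combinations of spin networks.

Fix a compact set $\mathcal C\subset\{\det E>0\}\times(-\pi,\pi)^m$. A configuration is *flat* if $x=p=0$ and $(y,\varphi)$ is constant with value in $\mathcal C$. It is *slowly varying* if, in some gauge, $(y,\varphi)$ takes values in $\mathcal C$, while $x$, $p$ and the differences of $(y,\varphi)$ between neighbours are $O(\mu)$. On every box of bounded size, such a configuration is close to the gauge orbit of a flat one.

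Near these orbits we take the polar decomposition $(P_{v,1},P_{v,2},P_{v,3})=\mathsf R_vS_v$, with $S_v$ positive and with columns $S_v^a$. We define $\tilde x$ and $3\times3$ matrices $M_v$ by
$$\mathsf R_v^{-1}\mathrm{Ad}_{g_{v,a}}\mathsf R_{v+a}=\exp\mathrm{ad}\,\tilde x_{v,a},\qquad\tilde x_{v-a,a}=\sum_bM_{v,ab}S_v^b .$$

**Lemma II.3.** *Near the flat orbits, a configuration on a box is gauge equivalent to $(g,P)=(\exp\tilde x,S)$. The constraint $G_v=0$ determines the antisymmetric part of $M_v$ as an analytic function of $M_v^{\rm sym}$, $S_v$ and the $S_{v-a}$.*

*Proof.* Lift each $\mathsf R_v$ to $SU(2)$ and use the lifts as a gauge transformation. This gives $P=S$ and $g=\pm\exp\tilde x$. The plaquette holonomies are close to $1$, so the signs form a flat $\mathbb Z_2$-connection, which is trivial on a box.

In this gauge, $G_v=\sum_a(S_v^a-e^{-\mathrm{ad}\,\tilde x_{v-a,a}}S_{v-a}^a)$. At a flat configuration its derivative in $M_v$ is $M\mapsto\sum M_{ab}S^b\times S^a$. This map is invertible on antisymmetric matrices, so the implicit function theorem applies. ∎

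Thus $(S_v,M_v,\varphi_v,p_v)$ are local coordinates on the space of gauge orbits, and
$$\zeta_v=(S_v,\ \mu^{-1}M_v^{\rm sym},\ \varphi_v,\ \mu^{-1}p_v)$$
are coordinates on the reduced phase space. Their continuum analogue $\zeta$ is defined in the gauge in which $E$ is symmetric. It is equivalent to the ADM data.

### B. A local Weyl calculus

For a finite set $X$ of sites, let $\mathcal S_X$ consist of the finite sums of functions $f_Y\in C_c^\infty(T^*\mathbf G^Y)$, $Y\subset X$, constants included. Equivalently, these are the smooth functions that do not depend on a site wherever its momenta are large. The class is closed under composition with smooth functions.

Let $\Psi_X$ consist of sums of compactly microlocalised semi-classical pseudo-differential operators on the spaces $L^2(\mathbf G^Y)$, tensored with the identity. We allow remainders of norm $O(\varepsilon^\infty)$. Inserting cut-offs shows that the product of terms living on $Y$ and $Y'$ is compactly microlocalised on $Y\cup Y'$. The standard rules [16] therefore carry over:

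- Principal symbols multiply. The operator $[B,B']/i\varepsilon$ lies in $\Psi_X$ and has symbol $\{b,b'\}$. An operator with vanishing principal symbol lies in $\varepsilon\Psi_X$.
- Norms are bounded by finitely many seminorms. A product of operators with disjoint wave front sets is $O(\varepsilon^\infty)$. Egorov's theorem holds.
- If $B\in\Psi_X$ is self-adjoint and $f$ is smooth, then $f(B)\in\Psi_X$, with symbol $f(b)$ and wave front set in $\{b\in\operatorname{supp}f\}$. Compactly supported functions of $\varepsilon^2\Delta_v$, where $\Delta_v\geq 0$ is the Laplacian at a site, also lie in $\Psi_X$.

We call symbols and operators *local* if $|X|$ and all seminorms are bounded independently of $N$ and of time. We fix a quantisation map $Q_\varepsilon$, for instance a Weyl quantisation as in [1]. After symmetrising and averaging, it sends real gauge-invariant symbols to self-adjoint gauge-invariant operators.

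Let $\mathcal U_v$ be a small invariant neighbourhood of the flat orbits on the box around $v$. Multiply the components of $(S_v,M_v,\varphi_v,p_v)$ by an invariant cut-off equal to $1$ on $\mathcal U_v$. For each $v$, add one auxiliary invariant function that vanishes near the flat orbits and equals $1$ outside $\mathcal U_v$. We obtain $O(N^3)$ local symbols $O_\alpha$. For a slowly varying configuration $z$, put
$$u_\alpha=O_\alpha-O_\alpha(z),\qquad\hat u_\alpha=Q_\varepsilon(O_\alpha)-O_\alpha(z).$$

**Lemma II.4.** *Every gauge-invariant local symbol $f$ supported on a box can be written as*
$$f=f(z)+\sum_\alpha\partial_\alpha f(z)\,u_\alpha+\sum_{\alpha,\alpha'}b_{\alpha\alpha'}u_\alpha u_{\alpha'},$$
*with boundedly many terms and local $b_{\alpha\alpha'}$. The linear part does not contain the auxiliary functions.*

*Proof.* Let $I$ be the set of indices belonging to a slightly larger box, and let $\delta=\sum_{\alpha\in I}u_\alpha^2$. Where $\delta$ is small, the auxiliary functions force the configuration into the sets $\mathcal U_v$. There $f$ is a smooth function of the coordinates by lemma II.3, and Taylor's formula applies. Where $\delta$ is bounded below, divide the remainder by $\delta$. Combine the two expressions with a cut-off in $\delta$. ∎

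Choose $P_{\max}$ larger than all momenta occurring in the $\mathcal U_v$. Let $\Pi_X$ be the projection onto $\varepsilon^2\Delta_v\le P_{\max}^2$ for all $v\in X$, and let $\Pi=\Pi_{V(\gamma)}$.

**Definition II.5.** A gauge-invariant symmetric operator $\hat H=\mu^{-1}\sum_v\hat h_v$ is *regular* if each $\hat h_v$ acts on a box $X$ of bounded size and, uniformly in $v$ and $N$,
$$\|\hat h_v\Pi_X\|=O(\varepsilon^{-c}),\qquad(\hat h_v-\hat h_v^\circ)\,\Pi_X\hat\chi_v=O(\varepsilon^\infty).\tag{2.2}$$
Here $c$ is a constant, $\hat h_v^\circ$ is local, self-adjoint and gauge invariant, and $\hat\chi_v$ is local and microlocally equal to $1$ near the flat orbits. The symbol of $\hat H^\circ=\mu^{-1}\sum_v\hat h_v^\circ$ near these orbits is the classical Hamiltonian $H$.

A *realisation* of $\hat H$ is a self-adjoint operator $\mathbf H$ on $\mathcal H_\gamma$ that agrees with $\hat H$ on $\Pi\mathcal H_\gamma$. We write $U_t=e^{-it\mathbf H/\varepsilon}$.

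For Thiemann's Hamiltonian, every self-adjoint extension is a realisation. So is the compression to a larger spin cut-off. Our results therefore do not depend on essential self-adjointness.

**Proposition II.6.** *Thiemann's Hamiltonian is regular, with the classical Hamiltonian of definition II.2.*

*Proof.* Only boundedly many terms of $\hat{\mathcal K}$ fail to commute with a given holonomy. Hence $\hat h_v$ is a fixed non-commutative polynomial in holonomies, fluxes and powers of volume operators on a box, with boundedly many factors $\varepsilon^{-1}$. Each factor changes spins and charges by a bounded amount.

On the range of $\Pi_X$ we may therefore multiply each holonomy, flux and $\hat Q_w$ on both sides by cut-offs $\rho(\varepsilon^2\Delta)$ at its own sites, where $\rho\in C_c^\infty$ equals $1$ on $[0,4P_{\max}^2]$. This is legitimate inside the powers $|\hat Q_w|^r$, because $\hat Q_w$ commutes with the Laplacians. All factors are now bounded, which gives the first estimate in (2.2).

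Near the flat orbits, $Q_w>2s_0$ for some $s_0>0$. Replace each $|s|^r$ by a smooth function $f_r(s)$ that agrees with it for $s\geq s_0$, and call the resulting operator $\hat h_v^\circ$. It is built from elements of $\Psi_X$ by products and by commutators divided by $i\varepsilon$. It is therefore local, and its symbol is $h_v$ near the flat orbits.

The difference $|\hat Q_w|^r-f_r(\hat Q_w)$ is a bounded operator times $\phi(\hat Q_w)$, where $\phi$ is smooth and supported in $s<2s_0$. Replace the factors one at a time, starting from the right. Each error term contains $\phi(\hat Q_w)B\hat\chi_v$ with $B$ local. This is $O(\varepsilon^\infty)$ if $\hat\chi_v$ is microsupported close to the flat orbits. ∎

### C. Propagation of states and fluctuations

A sequence of states is *$\sigma$-peaked at $z$* if the probability of $\sum_\alpha\hat u_\alpha^2>\varepsilon^{1-\sigma}$ tends to zero. For small $\sigma$, this says that all fluctuations are nearly as small as the uncertainty relation permits. We treat a mixed state $\varrho$ as the unit vector $\varrho^{1/2}$ in the Hilbert-Schmidt space.

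Let $z(t)$, $0\le t\le T$, be slowly varying solutions of Hamilton's equations for $H$, and define $\hat u(t)$ with respect to $z(t)$. Let $J(t)$ be the fundamental matrix of the linearised equations in the coordinates $O_\alpha$, extended by the identity on the auxiliary ones. Put
$$\Lambda=\sup_{t\le T}\big(\|J(t)\|+\|J(t)^{-1}\|\big),\qquad\phi_t(f)=\varepsilon^{-1/2}\sum_\alpha f_\alpha\hat u_\alpha(t).$$
The linearised equations have finite range and coefficients of size $O(N)$, so we always have
$$\Lambda\le2e^{C_1NT}.\tag{2.3}$$

**Theorem II.7.** *Let $\hat H$ be regular and $0<\sigma\le\frac16$. There is a constant $C$ with the following property. Suppose that $\varepsilon\le(N\Lambda)^{-C/\sigma}$ and that $\psi$ is a sequence of states on $\mathcal H_\gamma$ which is $\sigma$-peaked at $z(0)$. Then, for every realisation and uniformly in the times:*

*(a) $U_t\psi$ is $3\sigma$-peaked at $z(t)$.*

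*(b) For fixed $n$ and real coefficient vectors with $|f_j|\le N$,*
$$\Big(\prod_{j=1}^nU_{t_j}^*e^{i\phi_{t_j}(f_j)}U_{t_j}-\prod_{j=1}^ne^{i\phi_0(J(t_j)^Tf_j)}\Big)\psi\longrightarrow0 .$$

*Proof.* The letter $K$ denotes quantities bounded by a constant times a fixed power of $N\Lambda$. Only finitely many occur, so we can choose $C$ such that $K\varepsilon^\sigma\to0$ for all of them. Define
$$\hat w=J(t)^{-1}\hat u(t),\qquad D=\sum_\alpha\hat w_\alpha^2,\qquad\eta=\varepsilon^{1-2\sigma},\qquad R_t=(1+D/\eta)^{-1}.$$
Call a sequence of states *good* if $(1-R_0)\psi\to0$. Every $\sigma$-peaked sequence is good.

*Step 1: control by $D$.* We have
$$\sum_\alpha\hat w_\alpha D\hat w_\alpha=D^2-\tfrac12\sum_\alpha[\hat w_\alpha,[\hat w_\alpha,D]],$$
and the last sum is $O(K\varepsilon^2)$. Hence, for every vector $\chi$,
$$\|\hat u_\alpha\hat u_{\alpha'}\chi\|\le K\|(D+\varepsilon)\chi\|.\tag{2.4}$$
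Moreover, $\|\hat w_\alpha R\|\le\eta^{1/2}$ and $\|(D+\varepsilon)R\|\le2\eta$.

*Step 2: the dynamics of $\hat H^\circ$.* Write $U^\circ_t=e^{-it\hat H^\circ/\varepsilon}$ and $\dot B=\partial_tB+[B,\hat H^\circ]/i\varepsilon$. Apply lemma II.4 to the symbol of $\dot{\hat u}_\alpha$. The constant term vanishes because $z(t)$ is a solution. The linear term is the generator of $J$. By (2.4), the self-adjoint operators $\dot{\hat w}_\alpha$ therefore satisfy $\|\dot{\hat w}_\alpha R\|\le K\eta$.

Since $\dot R=-\eta^{-1}R\sum_\alpha(\hat w_\alpha\dot{\hat w}_\alpha+\dot{\hat w}_\alpha\hat w_\alpha)R$, we obtain
$$\|\dot R\|\le K\eta^{1/2},\qquad\|(R\hat w_\alpha R)^{\boldsymbol\cdot}\|\le K\eta.\tag{2.5}$$
Thus $\mathbf R=U_t^{\circ*}R_tU_t^\circ$ satisfies $\|\mathbf R-R_0\|\le K\eta^{1/2}$. For good $\psi$, it follows that $(1-R_t)U^\circ_t\psi\to0$.

*Step 3: the true dynamics.* Call a local operator $B$ *remote* if there is a set $I$ of boundedly many indices such that $\sum_{\alpha\in I}u_\alpha^2$ is bounded below on its wave front set. We claim that
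$$\|BR^n\|\le K\eta^n\tag{2.6}$$
for every fixed $n$ and every remote $B$.

Ellipticity of $\sum_I\hat u_\alpha^2$ and (2.4) give
$$\|BR^n\|\le K\|(D+\varepsilon)BR^n\|+O(\varepsilon^\infty).$$
Now $DBR^n=\eta B(R^{n-1}-R^n)+[D,B]R^n$. The commutator is $\varepsilon$ times a sum of at most $K$ remote operators with coefficients bounded by $K$. Thus (2.6) follows by induction on $n$.

The operators $1-\hat\chi_v$ are remote. Also $1-\Pi_{\{v\}}=(1-\Pi_{\{v\}})B+O(\varepsilon^\infty)$ for a remote $B$, and products of remote and local operators are remote. By (2.2) and (2.6), for a fixed large $n$,
$$\|(\hat H-\hat H^\circ)\Pi R^n\|+\|(1-\Pi)R^n\|+\|(1-\Pi)\hat H^\circ R^n\|\le K\varepsilon^2.$$
The range of $\Pi$ in $\mathcal H_\gamma$ lies in the domain of $\mathbf H$. We may therefore differentiate:
$$\frac d{dt}\,U_t^*\Pi R_t^nU_t^\circ=U_t^*\big(\Pi\,(R^n)^{\boldsymbol\cdot}+O(K\varepsilon)\big)U_t^\circ=O(K\eta^{1/2}).$$
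Together with step 2, this shows that
$$(U_t-U_t^\circ)\psi\to0\quad\text{for good }\psi.\tag{2.7}$$
Finally, $\sum_\alpha\hat u_\alpha^2\le\Lambda^2D$, and $s\mapsto s/(\eta+s)$ is operator monotone. Hence the probability of $\sum_\alpha\hat u_\alpha^2>\Lambda^2\eta$ in the state $U_t\psi$ tends to zero. This proves (a).

*Step 4: fluctuations.* Fix $t$ and $f$, and put $\Phi_s=\varepsilon^{-1/2}(J(t)^Tf)\cdot\hat w(s)$. Then $\Phi_t=\phi_t(f)$ and $\Phi_0=\phi_0(J(t)^Tf)$.

From $\|[\Phi,\hat w_\alpha]\|\le K\varepsilon^{1/2}$ we obtain
$$\|[\Phi,R]\|=\eta^{-1}\|R[\Phi,D]R\|\le K(\varepsilon/\eta)^{1/2}=K\varepsilon^\sigma.$$
In particular, $e^{i\Phi_0}$ maps good sequences to good sequences.

Let $\boldsymbol\Phi=U_t^{\circ*}\Phi_tU^\circ_t$. By (2.5), and because $\eta\varepsilon^{-1/2}\le\varepsilon^\sigma$,
$$\boldsymbol\Phi\mathbf R^2=R_0^2\Phi_0+O(K\varepsilon^\sigma).$$
For good $\psi$, put $\psi'=R_0\psi$, so that $\|\Phi_0\psi'\|\le K\varepsilon^{-\sigma}$. The derivative of $s\mapsto e^{is\boldsymbol\Phi}\mathbf R^2e^{i(1-s)\Phi_0}\psi'$ is then bounded by
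$$K\varepsilon^\sigma+\|\mathbf R^2-R_0^2\|\,\|\Phi_0\psi'\|\le K\varepsilon^\sigma.$$
Therefore $(e^{i\boldsymbol\Phi}-e^{i\Phi_0})\psi\to0$. Applying (2.7) to $\psi$ and to $e^{i\Phi_0}\psi$ gives (b) for one factor. The general case follows by iteration. ∎

### D. Gauge-invariant states

Let $z$ be slowly varying and satisfy the Gauss constraint. The tangent space of the reduced phase space at $z$ is a symplectic vector space. Let $\hat L_\alpha$ be the Schrödinger quantisation of the linear function $dO_\alpha$ on it, with Planck's constant $1$, and put $\hat L(f)=\sum f_\alpha\hat L_\alpha$.

**Proposition II.8.** *Let $\omega_N$ be a centred Gaussian state of the $\hat L_\alpha$ whose covariance is bounded by a power of $N$. There is a constant $C$ such that, for $\varepsilon\le N^{-C}$, there are states $\varrho_N$ on $\mathcal H_\gamma$ with $\operatorname{tr}(\varrho_N\sum\hat u_\alpha^2)\le N^C\varepsilon$ and*
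$$\operatorname{tr}\Big(\varrho_N\prod_{j=1}^ne^{i\phi_0(f_j)}\Big)=\omega_N\Big(\prod_{j=1}^ne^{i\hat L(f_j)}\Big)+O\big(N^C(1+\max|f_j|)^C\varepsilon^{1/2}\big).$$

*Proof.* Here $K$ denotes a fixed power of $N$. Nearly flat connections are nearly reducible, so we first move away from them.

Let $\mathsf e_1,\mathsf e_2$ be the edges leaving a vertex $o$ in the directions $1,2$. Choose a spanning tree that contains the five other edges of the plaquettes $(1,3)$ and $(2,3)$ at $o$. The flow of $\frac12(|P_{\mathsf e_1}|^2+|P_{\mathsf e_2}|^2)$ for a small fixed time $s$ takes $z$ to a point $z'$, which again satisfies the Gauss constraint. Let $\mathcal E$ be the corresponding quantum evolution. By Egorov's theorem, $B_\alpha=\mathcal E\hat u_\alpha\mathcal E^*$ is local and gauge invariant, and its symbol $b_\alpha$ vanishes at $z'$.

Each edge outside the tree defines a loop holonomy based at $o$. At $z'$, the loops of $\mathsf e_1,\mathsf e_2$ have holonomies $\exp(sP_{\mathsf e_i})+O(\mu)$. Their axes are uniformly transverse and thus determine a frame. We introduce coordinates $\mathbf q\in\mathbb R^{\mathsf d}$, centred at $z'$, on the space of gauge orbits of configurations. They consist of three invariants of this pair, exponential coordinates for the remaining loop holonomies in this frame, and the $\varphi_v$.

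These coordinates are defined for $|\mathbf q|<c$, with $c$ independent of $N$. Each loop has $O(N^3)$ edges, so their derivatives of any fixed order are bounded by $K$. The Haar measure becomes a product density $\jmath(\mathbf q)$, and the derivatives of $\log\jmath$ are also bounded by $K$. By the Gauss constraint, the momentum of $z'$ has the form $\mathbf p_0\cdot d\mathbf q$ with $|\mathbf p_0|\le K$. Let $\kappa$ be a radial cut-off, equal to $1$ near $0$, and define
$$\iota\chi=\mathcal E^*\big[e^{i\mathbf p_0\cdot\mathbf q/\varepsilon}\jmath^{-1/2}\kappa(\mathbf q)\,\varepsilon^{-\mathsf d/4}\chi(\mathbf q/\sqrt\varepsilon)\big]\in\mathcal H_\gamma.$$
Then $\iota^*\iota=\kappa(\sqrt\varepsilon\,\cdot)^2$.

Let $\mathsf S$ be the phase $\mathbf p_0\cdot\mathbf q$, cut off outside the support of $\kappa$. The operator $B_\alpha$ acts on boundedly many sites, and the others are parameters. Conjugation by $e^{i\mathsf S/\varepsilon}$ changes its symbol to $b_\alpha(g,P+d\mathsf S)$, up to $O(K\varepsilon)$ in norm. Taylor expansion in $P$ gives, for any amplitude $a$,
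$$e^{-i\mathsf S/\varepsilon}B_\alpha e^{i\mathsf S/\varepsilon}a=b_\alpha(g,d\mathsf S)\,a-i\varepsilon\,\partial_Pb_\alpha(g,d\mathsf S)\cdot da+O\big(K\varepsilon\|a\|+K\varepsilon^2\|a\|_{H^2}\big).$$
For our invariant amplitudes, both terms are expressed through the reduced symbol $b_\alpha(\mathbf q,\mathbf p)$. Expanding it at $(0,\mathbf p_0)$ yields
$$\|\varepsilon^{-1/2}\hat u_\alpha\iota\chi-\iota\hat L_\alpha\chi\|\le K\varepsilon^{1/2}\|\mathcal N\chi\|,\qquad\mathcal N=1+|\mathbf q|^2-\partial_{\mathbf q}^2.\tag{2.8}$$

The linear maps between $(d\mathbf q,d\mathbf p)$ and the $dO_\alpha$ are bounded by $K$ in both directions. Hence $\omega_N$ is a density matrix with $\omega_N(\mathcal N^2)\le K$. Also $\|\mathcal Ne^{i\hat L(f)}\chi\|\le K(1+|f|)^2\|\mathcal N\chi\|$. Take for $\varrho_N$ the normalisation of $\iota\,\omega_N\iota^*$. The first claim follows from (2.8), and the second from (2.8) and Duhamel's formula. ∎

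### E. The continuum limit

We evaluate lattice functions on continuum fields by placing a copy of the lattice at every point $\xi\in\Sigma$. Let $f$ depend on finitely many sites, and be analytic near the flat configurations and in $\mu$. We say that $f$ has *weight* $j$ and *leading term* $\mathsf f$ if $f=\mu^j\mathsf f+O(\mu^{j+1})$ on all smooth fields. Let $\nabla$ be the forward difference quotient, and put $B=(A,\varpi,\nabla E,\nabla\varphi)$.

**Lemma II.9.** *(i) Let $f$ have weight $j$, and let $\bar f$ be the sum of its translates. Then $\mu^{-j}\partial_{(y,\varphi)}\bar f$ and $\mu^{1-j}\partial_{(x,p)}\bar f$ equal the variational derivatives of $\int\mathsf f$ with respect to $(E,\varphi)$ and $(A,\varpi)$, up to $O(\mu)$.*

*(ii) If $j=1$, then $f/\mu$ is an analytic function of $\mu,E,\varphi$ and finitely many translates of $B$. If $j=2$, then $f/\mu^2$ is such a function plus a linear combination of translates of $\nabla B$, with coefficients analytic in $(E,\varphi)$.*

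*(iii) The function $h_v$ has weight $2$, and its leading term is the integrand of (2.1).*

*Proof.* (i) The expressions in question are exactly the variational derivatives of $\mu^{-j}\int f\,d\xi$. Taylor expansion in $\mu$ commutes with variation.

(ii) By telescoping, $f$ is an analytic function of $\mu$, $E(\xi)$, $\varphi(\xi)$ and translates of $\mu B$. For $j\geq1$ its term of order zero vanishes. For $j=2$ its linear term must vanish whenever $B$ is constant. It is then a combination of differences of translates of $\mu B$.

(iii) The leading terms of $e_{v,\pm a}$, $\mathsf V_v^{-1}$ and $c^E_v$ are $\pm e_a$, $\mathsf V^{-1}$ and $\epsilon^{abc}F_{ab}\cdot e_c$. Their weights are $0$, $0$ and $2$. By (i), the density of $\mathcal K$ has weight $1$ and leading term
$$\tfrac12\,\epsilon^{bac}\,e_b\cdot(\partial_ae_c+A_a\times e_c)=k_a\cdot E^a.$$
Since $\Gamma_a$ is the variational derivative of $\int\Gamma_b\cdot E^b$, part (i) gives $k_{v,\pm a}=\pm\mu k_a+O(\mu^2)$. The claim follows. ∎

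We now describe the limiting quantum field theory on a continuum solution $\zeta(t)$. For a trigonometric polynomial $F$, define $F_t$ by
$$\langle F,\delta\zeta(t)\rangle=\langle F_t,\delta\zeta(0)\rangle$$
for solutions $\delta\zeta$ of the linearised equations, where the pairing is integration over $\Sigma$. Let $\Omega(F,F')=\{\langle F,\zeta\rangle,\langle F',\zeta\rangle\}$, evaluated at the initial data. The linearised quantum field is given by
$$[\Phi(F),\Phi(F')]=i\Omega(F,F'),\qquad\Phi(t,F)=\Phi(F_t).$$
A quasi-free state $\omega(e^{i\Phi(F)})=e^{-\lambda(F,F)/2}$ is *admissible* if $\lambda$ is continuous in some Sobolev norm.

On the lattice, put $\langle F,\zeta\rangle_N=\mu^3\sum_vF(v)\cdot\zeta_v$, and let $\mathcal I$ denote trigonometric interpolation. We say that lattice solutions $z_N(t)$ satisfying the Gauss constraint *approximate* $\zeta(t)$ if:

- **(C1)** $\mathcal I\zeta(z_N(t))\to\zeta(t)$ in $C^\infty(\Sigma)$, uniformly for $t\le T$.
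- **(C2)** For every trigonometric polynomial $F$ and every $t\le T$, the lattice analogue $F_t^N$ of $F_t$ satisfies $\mathcal IF_t^N\to F_t$ in $C^\infty(\Sigma)$.

We always choose $\mathcal C$ to contain the range of the solution in its interior. By lemma II.3, the $z_N$ are then slowly varying. The fluctuation field of the loop quantised theory is
$$\hat\Phi_N(t,F)=(\beta\ell_P^2)^{-1/2}\,U_t^*\big\langle F,\hat\zeta-\zeta(z_N(t))\big\rangle_NU_t,$$
where $\hat\zeta$ is formed from the operators $Q_\varepsilon(O_\alpha)$.

**Proposition II.10.** *Let $\hat H$ be regular, let $z_N$ approximate $\zeta$, let $\omega$ be admissible, and let $0<\sigma\le\frac16$. There is a constant $C$ such that, if $\varepsilon\le(N\Lambda)^{-C}$, the following holds for every realisation.*

*(A) Every sequence of states that is $\sigma$-peaked at $z_N(0)$ evolves into one that is $3\sigma$-peaked at $z_N(t)$, uniformly for $t\le T$.*

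*(B) There are such states $\varrho_N$ on $\mathcal H_\gamma$ for which, for all $t_j\le T$ and all trigonometric polynomials $F_j$,*
$$\lim_{N\to\infty}\operatorname{tr}\big(\varrho_N\,e^{i\hat\Phi_N(t_1,F_1)}\cdots e^{i\hat\Phi_N(t_n,F_n)}\big)=\omega\big(e^{i\Phi(t_1,F_1)}\cdots e^{i\Phi(t_n,F_n)}\big).$$

*Proof.* Part (A) is theorem II.7(a). For (B), let
$$\Omega_N(F,F')=\mu^{-2}\{\langle F,\zeta\rangle_N,\langle F',\zeta\rangle_N\}$$
at $z_N(0)$. Apply lemma II.9(i), with the test functions as additional fields of weight zero. Together with (C1), this gives, for a large fixed $s$,
$$|\Omega_N(F,F')-\Omega(\mathcal IF,\mathcal IF')|\le\nu_N\|\mathcal IF\|_{H^s}\|\mathcal IF'\|_{H^s},\qquad\nu_N\to0.$$
Positivity of $\omega$ means that $|\Omega(F,F')|\le\lambda(F,F)+\lambda(F',F')$. Consequently
$$\lambda_N(F,F)=\lambda(\mathcal IF,\mathcal IF)+\nu_N\|\mathcal IF\|_{H^s}^2$$
satisfies the same inequality with $\Omega_N$. It defines a Gaussian state $\omega_N$ on the reduced tangent space, with polynomially bounded covariance.

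Let $\varrho_N$ be the state given by proposition II.8. It is $\sigma$-peaked by Markov's inequality. By theorem II.7(b) and proposition II.8, the trace in (B) equals
$$\exp\Big(-\frac i2\sum_{j<j'}\Omega_N(F^N_{j,t_j},F^N_{j',t_{j'}})-\frac12\lambda_N\Big(\sum_jF^N_{j,t_j},\sum_jF^N_{j,t_j}\Big)\Big)+o(1).$$
By (C2), this converges to the right-hand side of (B). ∎

**Theorem II.11.** *Let $(-dt^2+q,\varphi)$ be a real-analytic solution of Einstein's equations with scalar field and dust at rest, defined near $\{0\}\times\Sigma$. There are $T>0$ and solutions $z_N$ of the lattice equations of definition II.2 that approximate it on $[0,T]$. For every admissible $\omega$ and every $0<\sigma\le\frac16$, there is a constant $C$ such that (A) and (B) hold for Thiemann's Hamiltonian whenever $\varepsilon\le e^{-CN}$.*

*Proof.* By propositions II.6 and II.10 and by (2.3), it suffices to construct $z_N$ satisfying (C1) and (C2).

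Let $\mathcal B_r$ be the Banach algebra of bounded holomorphic functions on the strip $|\operatorname{Im}\xi|<r$ around $\Sigma$. Translations are isometries of $\mathcal B_r$, and $\|\nabla f\|_{r'}\le\|f\|_r/(r-r')$ uniformly in $\mu$.

Sample the initial data $\zeta(0)$ and solve the Gauss constraint by lemma II.3. For a small $r_0$, this gives fields that converge in $\mathcal B_{r_0}$ to the continuum data. We read the lattice equations as equations for fields on $\Sigma$. By lemma II.9(i) and (iii), the time derivatives of $(E,\varphi)$ are functions of weight $1$ divided by $\mu$. Those of $(A,\varpi)$ are functions of weight $2$ divided by $\mu^2$.

Adjoin the equations obtained by applying $\nabla$ to the first group. By lemma II.9(ii), $Y=(E,\varphi,B)$ then solves an equation $\partial_tY=\mathcal F_\mu(Y)$. On a fixed ball around the initial value $Y_0$, and uniformly in $\mu$,
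$$\|\mathcal F_\mu(Y)-\mathcal F_\mu(Y')\|_{r'}\le\frac{C\|Y-Y'\|_r}{r-r'},\qquad\|\mathcal F_\mu(Y_0)\|_{r'}\le\frac C{r_0-r'}.$$
Under these conditions, the abstract Cauchy-Kovalevskaya theorem [17] gives a unique solution in that ball of $\mathcal B_r$ for $|t|<\delta(r_0-r)$. The constant $\delta$ depends only on $C$ and on the radius of the ball.

By the theorems of Montel and Arzelà-Ascoli, these solutions have limit points as $\mu\to0$, on a slightly smaller strip. By lemma II.9, every limit point solves Hamilton's equations for (2.1). Uniqueness identifies it with the given solution. Restriction to the vertices defines $z_N(t)$. The Gauss constraint is conserved, and (C1) follows.

For (C2), let $X(t)$ be the Hamiltonian vector of $\mu^{-2}\langle F,\zeta\rangle_N$ at $z_N(t)$. By lemma II.9, it is the sample of fields that converge on a strip whose width does not depend on $F$. Transport it to time $0$ by the linearised equations. These satisfy the same estimates. After decreasing $T$, independently of $F$ by linearity, the same argument shows that $X(0)$ converges on a smaller strip.

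The linearised flow preserves the symplectic form. Hence $\langle F,\delta\zeta(t)\rangle_N$ is the symplectic pairing of $X(0)$ with $\delta(A,E,\varphi,\varpi)(0)$. By lemma II.3, this variation is obtained from $\delta\zeta(0)$ by a first-order difference operator with convergent analytic coefficients. Summation by parts expresses $F_t^N$ through $X(0)$ and its difference quotients, which proves (C2). ∎

**Remark.** Statement (A) also controls the usual geometric operators. By the proof of proposition II.6, each area or volume operator $\hat b$ at a site satisfies (2.2). Lemma II.4 and (2.6) then give $\|(\hat b-b(z_N(t)))\Pi R_t^n\|\le K\eta^{1/2}$. By (C1), these operators converge in probability to their values in the classical spacetime.

If $\varphi=0$ on the background and $W'(0)=0$, the scalar perturbation decouples. It is then the Klein-Gordon field with squared mass $W''(0)$. The Cauchy data of a quasi-free Hadamard state are distributions on a compact manifold, so every such state is obtained in (B).

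If $\varphi\ne0$, the scalar sources the geometry and the perturbations mix. For homogeneous backgrounds, (B) yields quantum cosmological perturbation theory in the dust frame.

### F. Instability of Minkowski space

Let $W(0)=W'(0)=0$, and let $N$ be divisible by $4$. The flat configuration $z_0$ with $y_{v,a}=\tau_a$ and $\varphi=0$ is a stationary solution. The dispersion relation (2.9) below is due to Dapor and Liegener [10], who discard its imaginary branch. We include a derivation for the Hamiltonian as defined here.

**Lemma II.12.** *There are real vectors $f_\pm$, of length bounded independently of $N$, such that $J(t)^Tf_\pm=e^{\pm\beta Nt}f_\pm$ at $z_0$. The bracket $b=\{f_-\cdot O,f_+\cdot O\}(z_0)$ is a non-zero constant.*

*Proof.* The scalar decouples at linear order. The gravitational Hamiltonian and $z_0$ are invariant under translations, and under the quarter turn about the third axis combined with the corresponding gauge rotation. Consider the perturbations that depend only on the third lattice coordinate $n$ and are odd under this turn. They form an invariant symplectic subspace:
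$$x_1=(x_+,x_\times,0),\qquad x_2=(x_\times,-x_+,0),\qquad x_3=0,$$
with the same pattern for $\delta y$. The linearised Gauss constraint vanishes on it, because no non-zero vector is odd under a quarter turn.

Write $\partial f=\frac12(f(n+1)-f(n-1))$, $\bar f=\frac12(f(n+1)+f(n-1))$ and $\mathsf mf=\frac12(f+\bar f)$. For cyclic $(a,b,c)$, put $B^c=\frac14\sum_{s,s'=\pm}ss'F_{v,\,sa\,s'b}$, so that $c^E_v=2\sum_cB^c\cdot e_{v,c}$. For later differentiation we allow a constant $x_3$. Up to cubic terms,
$$B^1=-\partial x_2-x_3\times\bar x_2,\qquad B^2=\partial x_1+x_3\times\bar x_1,\qquad B^3=x_1\times x_2.$$
On our subspace, up to quadratic terms,
$$e_1=(1-y_+,-y_\times,0),\qquad e_2=(-y_\times,1+y_+,0),\qquad e_3=(0,0,1).$$
The quadratic part of $\sum_v c_v^E$ is therefore
$$\sum_v\big(4y_+\partial x_\times-4y_\times\partial x_+-2x_+^2-2x_\times^2\big).$$

Let a dot denote the flow of $\sum_v\mathsf V_v$. Then $\dot g_{v,a}=\frac14(e_{v,a}g_{v,a}+g_{v,a}e_{v+a,a})$. On our subspace this gives $\dot x_a=\frac12e_a+O(x^2)$ for $a=1,2$, and $\dot x_3=\frac12\tau_3$ up to quadratic terms. Moreover, $\dot{\bar E}^a_v=\frac18e_{v,a}\times(P_{v,a}+P_{v,-a})=O(x)$.

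It follows that $\mathcal K=\sum\dot B^c\cdot e_c+O(x^2)$. Inserting the expressions above, the quadratic terms of $\mathcal K$ that contain $y$ are
$$2\sum_v\big(y_\times\partial y_++y_+\mathsf mx_++y_\times\mathsf mx_\times\big).$$
By symmetry, the linear part of $k_{v,a}$ has the same pattern as $x$. Its components are $k_+=\mathsf mx_+-\partial y_\times$ and $k_\times=\mathsf mx_\times+\partial y_+$. Thus $c_v^L=-2(k_+^2+k_\times^2)$ to second order.

The waves $x_++ix_\times=Xe^{in\vartheta}$, $y_++iy_\times=Ye^{in\vartheta}$, with $X,Y$ real, form an invariant plane. Per site, its symplectic form is $2\,dX\wedge dY$, and
$$h_v=\beta\Big[2XY\sin\vartheta-X^2+(1+\beta^{-2})\big(X\cos^2\tfrac\vartheta2-Y\sin\vartheta\big)^2\Big].$$
The squared frequency is therefore
$$N^2\sin^2\vartheta\,\big((1+\beta^2)\cos\vartheta-\beta^2\big).\tag{2.9}$$
At $\vartheta=\pi/2$, the eigenvalues are $\pm\beta N$.

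Symplectic pairing with the two normalised eigenvectors defines two linear functions. They are gauge invariant because the eigenvectors satisfy the linearised Gauss constraint. They thus have the form $f_\pm\cdot dO$, and they have the stated properties. ∎

**Theorem II.13.** *There are constants $\sigma_0,C>0$ with the following property. Let $0<\sigma\le\sigma_0$ and $\varepsilon\le N^{-C}$, and suppose that*
$$t_N=\frac{2\sigma}\beta\,\mu\log\frac1\varepsilon$$
*stays bounded. If $\psi$ is any sequence of states that is $\sigma$-peaked at $z_0$, then $U_{t_N}\psi$ is not $\sigma$-peaked at $z_0$. This holds for every realisation of Thiemann's Hamiltonian.*

*Proof.* On $[0,t_N]$, the bound (2.3) gives $\Lambda\le2\varepsilon^{-2C_1\sigma/\beta}$. For small $\sigma_0$ and large $C$, theorem II.7 therefore applies with the exponent $\frac16$. We omit the time index of $\phi$, because $z_0$ is stationary.

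Suppose that $U_{t_N}\psi$ is $\sigma$-peaked. On the spectral subspace $\sum\hat u_\alpha^2\le\varepsilon^{1-\sigma}$ we have $\|\phi(\varepsilon^\sigma f_\pm)\chi\|\le C\varepsilon^{\sigma/2}\|\chi\|$. Hence $e^{i\phi(\varepsilon^\sigma f_+)}$ acts asymptotically as the identity on $U_{t_N}\psi$. Since $e^{\beta Nt_N}=\varepsilon^{-2\sigma}$, theorem II.7(b) gives
$$\mathcal W_1\psi-\psi\to0,\qquad\text{where }\mathcal W_s=e^{is\phi(\varepsilon^{-\sigma}f_+)}.$$

Let $\psi'$ be the projection of $\psi$ onto that spectral subspace, and let $\Xi=\phi(\varepsilon^\sigma f_-)$. Then $\psi'-\psi\to0$ and $\Xi\psi'\to0$. By lemma II.4, for every vector $\chi$,
$$\big\|\big(i[\Xi,\phi(\varepsilon^{-\sigma}f_+)]+b\big)\chi\big\|\le K\Big(\sum_\alpha\|\hat u_\alpha\chi\|+\varepsilon\|\chi\|\Big).$$
Moreover, $\|\hat u_\alpha\mathcal W_s\psi'\|\le K\varepsilon^{1/2-\sigma}$ for $0\le s\le 1$. Integrating the derivative of $\mathcal W_s^*\Xi\mathcal W_s\psi'$ shows that $(\Xi+b)\mathcal W_1\psi'\to0$. Therefore
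$$b\,\langle\psi',\mathcal W_1\psi'\rangle=\langle\psi',(\Xi+b)\mathcal W_1\psi'\rangle-\langle\Xi\psi',\mathcal W_1\psi'\rangle\to0.$$
This contradicts $b\neq0$ and $\mathcal W_1\psi'-\psi'\to0$. ∎

Peaked states exist by proposition II.8. If $\log(1/\varepsilon)=o(N)$, then $t_N\to0$. In that regime, and for small $\sigma$, (A) fails for Minkowski space on every time interval. The exponential form of the condition in theorem II.11 is therefore optimal.

### G. A hyperbolic regularisation

The instability belongs to the regularisation of the Hamiltonian, and can be removed without changing the gravitational Hilbert space. We use the bending coordinates of polygons and the twist angles of spin networks [18], corrected by a local canonical transformation. In the continuum, the metric is determined by the six functions
$$l=\big(|E^1|,|E^2|,|E^3|,|E^1+E^2|,|E^3-E^1|,|E^2+E^3|\big).$$
The ADM momentum $\mathsf p$ conjugate to $l$ is defined on the Gauss surface by $\mathsf p\cdot\delta l=-k_a\cdot\delta E^a$.

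**Lemma II.14.** *Near the flat orbits, the reduced gravitational phase space has canonical coordinates $(l_v,\mu\mathsf p_v)\in\mathbb R^6\times\mathbb R^6$. These coordinates and $(S_v,M_v^{\rm sym})$ are analytic finite-range functions of each other. They have weights $0$ and $1$, with leading terms $l$ and $\mathsf p$.*

*Proof.* Split each vertex into four trivalent nodes. Three of them carry the pairs $(P_{v,1},P_{v,2})$, $(P_{v,3},P_{v,-1})$ and $(P_{v,-2},P_{v,-3})$. They are joined to the fourth by links with trivial holonomy, whose fluxes are the sums of these pairs. On the Gauss surface, the fluxes at each node form a non-degenerate triangle. Let $l_v$ be the lengths of the three fluxes $P_{v,a}$ and of the three sums.

At each end of a link, choose a frame $\mathsf n$ with first axis normal to the triangle. Its third axis points along the flux at the source, and against the flux at the target. The holonomy then has the form $\mathsf n_se^{\theta\tau_3}\mathsf n_t^{-1}$, and
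$$P_s\cdot dg\,g^{-1}=l\,d\theta+P_s\cdot d\mathsf n_s\mathsf n_s^{-1}+P_t\cdot d\mathsf n_t\mathsf n_t^{-1}.$$
The three frames at a node differ by rotations about the normal. The fluxes are orthogonal to the normal and sum to zero. Hence the last two terms cancel at each node, and the Liouville form is $\sum l\,d\theta$. Conversely, gluing the triangles with the angles $\theta$ reconstructs $S$ and $M$ locally and analytically.

On smooth fields, expand $\theta=\theta^0(l)+\mu\theta^1+O(\mu^2)$, where $\theta^1$ is linear in $\mathsf p$ and $\partial l$. Comparing the symplectic forms gives
$$\int\delta\theta\wedge\delta l=\int\delta x\wedge\delta y=-\mu\int\delta\mathsf p\wedge\delta l+O(\mu^2).$$
At order zero, this says that $\theta^0\cdot dl$ is closed. At order one, it says that $\theta^1+\mathsf p$ is independent of $\mathsf p$ and defines a closed one-form on the space of fields $l$.

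The Gram matrices $E^a\cdot E^b$ form a convex set. The homotopy formula therefore gives potentials $\mathsf S_0(l)$ and $\int\mathsf a^c(l)\cdot\partial_cl$ for these two forms. Put
$$\mathsf S=\sum_v\Big(\mathsf S_0(l_v)+\sum_c\mathsf a^c(l_v)\cdot(l_{v+c}-l_v)\Big),\qquad\mu\mathsf p_v=\frac{\partial\mathsf S}{\partial l_v}-\theta_v.$$
These coordinates are canonical. Their leading terms are as claimed, by lemma II.9(i). ∎

We replace the dust by harmonic reference fields [6, 19]. Let $\mathcal L_{\rm ADM}$ be the ADM form of the Lagrangian $\frac12\sqrt{-\mathsf g}\,(R-|\partial\varphi|^2-2W)$ for a spacetime metric $\mathsf g$. Let $\Gamma^\nu$ be the contracted Christoffel symbols, and put
$$\mathcal L=\beta\big(\mathcal L_{\rm ADM}-\tfrac14\sqrt{-\mathsf g}\;\Gamma_\nu\Gamma^\nu\big).$$
The added term is quadratic in $\Gamma^\nu$. Every solution of the Einstein-scalar equations in harmonic coordinates thus solves the Euler-Lagrange equations of $\mathcal L$, and its momentum conjugate to $l$ is $\mathsf p$.

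The fields are $\mathsf w=(l,n,n^c,\varphi)$, where $n>0$ is the lapse and $n^c$ is the shift. After spatial integrations by parts,
$$\mathcal L=\tfrac12\,\partial_\nu\mathsf w\cdot\mathsf G^{\nu\nu'}(\mathsf w)\,\partial_{\nu'}\mathsf w-\mathsf W(\mathsf w),\qquad\tfrac12(\mathsf G^{\nu\nu'}+\mathsf G^{\nu'\nu})=-\mathsf g^{\nu\nu'}\mathsf G,\tag{2.10}$$
with $\mathsf G(\mathsf w)$ invertible. The second identity is the familiar statement that the reduced Einstein equations are wave equations [19].

Take $m=5$, and treat lapse and shift as angles, rescaled so that their range fits into the circle. Replace the spatial derivatives in (2.10) by central difference quotients $\nabla_c$, and take the Legendre transform at each site. Multiplying by $\mu^2$ and using lemma II.14, we obtain a gauge-invariant finite-range function $h'_v$ of the $\zeta_v$. Let $\chi_v$ be an invariant cut-off equal to $1$ near the flat orbits, and put
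$$\hat H'=\mu^{-1}\sum_vQ_\varepsilon(\chi_vh'_v).$$
This operator is bounded, self-adjoint, graph preserving and regular. Apart from $\beta$ and $W$, it depends only on the compact range $\mathcal C$ allowed for the fields.

**Theorem II.15.** *Consider any $T>0$ and any smooth solution of the Einstein-scalar equations on $[0,T]\times\Sigma$, in harmonic coordinates with spacelike time slices and with values in the interior of $\mathcal C$. There are solutions $z_N$ for $\hat H'$'s classical Hamiltonian that approximate it on all of $[0,T]$. For every admissible $\omega$ and every $0<\sigma\le\frac16$, there is a constant $C$ such that (A) and (B) hold for $\hat H'$ whenever $\varepsilon\le N^{-C}$.*

*Proof.* On the reduced phase space, the lattice equations are exactly the Euler-Lagrange equations of the discretised Lagrangian (2.10). Linearise them at lattice fields whose difference quotients and time derivatives up to second order are uniformly bounded.

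The $\nabla_c$ are skew-adjoint and commute with each other. Their commutators with uniformly Lipschitz coefficients are uniformly bounded on $\ell^2$. By (2.10), a perturbation $\mathsf v$ therefore satisfies
$$(\partial_t-n^c\nabla_c)^2\mathsf v-n^2q^{cd}\nabla_c\nabla_d\mathsf v=\mathsf r,\qquad\|\mathsf r\|\le C(\|\mathsf v\|+\|\partial_t\mathsf v\|+\|\nabla\mathsf v\|).$$
For the same reasons, the energy
$$\mathsf E=\|(\partial_t-n^c\nabla_c)\mathsf v\|^2+\langle\nabla_c\mathsf v,n^2q^{cd}\nabla_d\mathsf v\rangle+\|\mathsf v\|^2$$
obeys
$$|\partial_t\mathsf E|\le C\mathsf E\tag{2.11}$$
with $C$ independent of $N$.

We now use Strang's argument [20]. Solving linear wave equations with zero data on $[0,T]$, one finds smooth fields $\mathsf w+\mu^2\mathsf w_1+\dots+\mu^{2j}\mathsf w_j$ that satisfy the lattice equations up to $O(\mu^{2j+2})$. Let $\mathsf v$ be their difference from the exact lattice solution with the same data. Supremum norms and difference quotients cost only powers of $N$. As long as $\mathsf E\le N^{-C_2}$, we therefore have
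$$\partial_t\mathsf E^{1/2}\le C\big(\mathsf E^{1/2}+N^{C_2}\mathsf E+N^{C_2}\mu^{2j+2}\big),$$
with $C_2$ independent of $j$.

For large $j$, a continuity argument shows that the lattice solution exists on $[0,T]$, with $\mathsf E^{1/2}=O(N^{C_2}\mu^{2j+2})$. Since $j$ is arbitrary, lemma II.14 gives (C1). The same expansion applies to the linearised equations with smooth data at any time. It gives (C2), as in the last part of the proof of theorem II.11.

It remains to bound $\Lambda$. In the directions tangent to the Gauss surface, (2.11) and lemma II.14 give a polynomial bound, forwards and backwards in time. The transverse directions are parametrised by the variations of $\mathsf R_v^{-1}G_v$. Their lengths are constant in time, because $G_v$ is conserved and vanishes on $z_N$. They enter the tangential equations as sources with polynomially bounded coefficients. Duhamel's formula thus gives $\Lambda\le N^{C_3}$, and proposition II.10 applies. ∎

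## III. Conclusions and perspectives

For graph-preserving models on cubic graphs, we have obtained the classical spacetime, its linearised quantum fields and their regular states as limits of one unitary theory in the loop representation. The Gauss constraint holds exactly at every stage. Haag's theorem causes no difficulty, because we compare correlation functions and never identify the Hilbert spaces belonging to different backgrounds.

The admissible relation between $\ell_P$ and $\mu$ is governed by the linearised classical lattice flow, through the condition $\varepsilon\le(N\Lambda)^{-C}$. Having the correct classical expectation values does not guarantee a useful relation. Thiemann's Hamiltonian has these expectation values, yet it requires exponential separation of the two scales. The hyperbolic regularisation requires only a power law. Stability of the lattice equations is thus a criterion by which quantisation ambiguities can be reduced.

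The results have the following limits.

- They concern reduced phase space models on the three-torus. The perturbations of the reference fields belong to the limiting theory. Graph-changing Hamiltonians are not treated.
- Theorem II.11 requires analytic data and a short time. Theorem II.15 uses different reference fields and a Hamiltonian that is cut off to a compact range of geometries.
- Theorem II.13 shows that peakedness is lost. It does not describe the subsequent non-linear evolution.
- Back reaction is retained for the classical part of the matter field and at linear order in the fluctuations. The effect of the renormalised stress tensor is of order $\ell_P^2$ and lies beyond our approximation.

Deriving this last correction would require an expansion to the next order, together with counterterms. Its coefficients would have to be uniform in the graph, which makes a stable Hamiltonian such as $\hat H'$ the natural starting point.
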